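\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\imp}{\to}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Exponential Cost of Eliminating Disjunction\\ from Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The belief that disjunction cannot be removed efficiently from answer set programs, when auxiliary atoms are allowed, has rested on unproved hypotheses of complexity theory. For replacement under strong equivalence we prove it without any hypothesis. There are programs of polynomial size, strongly equivalent to Horn programs, whose nondisjunctive replacements have size at least $2^{n^{1/5}}$, whatever negations and auxiliary atoms these use. The same bound holds if the replacement only has to preserve the number of answer sets in the presence of unary rules. We determine which monotone aggregates have small definitions with and without disjunction. We also prove a dichotomy for saturation programs with monadic auxiliary predicates: either a Datalog program can take their place, or every nondisjunctive replacement is exponentially large.
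\end{abstract}

\section{Introduction}

The answer set semantics~\cite{gl,ltt} extends programming with Horn clauses by two connectives, negation and disjunction. With negation alone, the existence of an answer set is an NP-complete problem. If disjunctions may occur in the heads of rules, it becomes $\Sigma^p_2$-complete~\cite{eg}. There is thus good reason to remove disjunctions where possible.

Usually the rules to be rewritten form one part of a larger program, and the new rules have to behave like the old ones whatever the other part is. This relation is called {\em strong equivalence}. Lifschitz, Pearce and Valverde~\cite{lpv} identified it with equivalence in the logic {\bf G3} of here-and-there. De Jongh and Hendriks~\cite{jh} proved that {\bf KC} is the weakest intermediate logic that serves the same purpose. With a {\bf KC}-model they showed that no nondisjunctive program is strongly equivalent to $p\vee q$. Eiter, Fink, Tompits and Woltran~\cite{eftw} then characterized the programs from which disjunction can be removed, and gave complexity-theoretic evidence that the removal is expensive.

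In this paper we ask how large a nondisjunctive replacement has to be when one exists. The answer depends on whether new atoms may be introduced. Without them some unconditional bounds on the size of programs are known, for instance for parity~\cite{sz}. But practical translations do introduce auxiliary atoms~\cite{psstw,afg,bjn}, and with these a nondisjunctive program can guess and check any computation in NP. A superpolynomial lower bound then seems to require a separation of complexity classes, as does the bound of Lifschitz and Razborov on loop formulas~\cite{lr}. The unconditional results of Janhunen~\cite{jan} are of another kind: they exclude modular translations of any size.

With auxiliary atoms the notion of strong equivalence splits into three. A {\em strong} replacement has the same answer sets as the original in every context, once the auxiliary atoms are deleted. A {\em weak} replacement has this property in nondisjunctive contexts. A {\em counting} replacement also preserves multiplicities, but has to do so only in contexts made of facts and rules $p\imp q$.

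Our main result is an unconditional exponential lower bound for strong and for counting replacements (theorem~\ref{main}). It holds for programs without negations or auxiliary atoms that are strongly equivalent to Horn programs. To our knowledge no superpolynomial bound of this kind was known. The reason behind it is that, for these two notions, one fixed guess of the replacement must account for all positive reasoning. Once the guess is fixed, a nondisjunctive program is no more than a monotone circuit.

The same argument tells exactly which monotone aggregates can be defined in polynomial size (theorem~\ref{three}):
\begin{center}
\begin{tabular}{ll}
{\em kind of replacement} & {\em aggregates with small definitions}\\
nondisjunctive, strong or counting & those with small monotone circuits\\
nondisjunctive, weak & those in $\mathrm{NP/poly}\cap\mathrm{coNP/poly}$\\
disjunctive, strong & those in $\mathrm{coNP/poly}$
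\end{tabular}
\end{center}
The growth in size is not confined to specially constructed programs. The standard way of using disjunction is the {\em saturation} technique of~\cite{eg}. For every saturation program with monadic auxiliary predicates we show that either a single Datalog program replaces it, or all nondisjunctive replacements are exponential (theorem~\ref{dich}). The usual program for non-3-colourability is of the second kind.

Monotone circuit bounds have been applied before to Datalog~\cite{acy,fv} and to unit propagation~\cite{bknw}. There the computation is monotone from the start, whereas our replacements may use negation freely. The circuit bound that we need is in essence due to Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov~\cite{cgrss}. We include an elementary proof in the form required here. Throughout, `exponential' means $2^{n^{\varepsilon}}$ for some $\varepsilon>0$. We do not determine the best exponent.

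\section{Preliminaries}

A {\em rule} is a formula $A\imp B$ whose body $A$ and head $B$ are built from atoms, $\top$ and $\bot$ by $\wedge$, $\vee$ and $\neg$. A {\em program} $\Pi$ is a finite set of rules, and its size $|\Pi|$ is one plus the number of its symbols. We identify a set of atoms with the classical valuation making exactly these atoms true, and also with the program of facts $\top\imp p$ for its members $p$.

Let $d(\Pi)$ be the number of occurrences of $\vee$ in heads of $\Pi$ outside the scope of a negation. We call $\Pi$ {\em nondisjunctive} if $d(\Pi)=0$. This class contains the normal programs, constraints, choice rules $\neg\neg p\imp p$, and the programs without $\vee$ considered in~\cite{jh}. The models of a nondisjunctive program without negations are closed under intersection. A program is {\em definite} if its bodies are conjunctions of atoms and its heads are atoms. It is {\em unary} if moreover each body has at most one atom.

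\begin{definition}
The {\em reduct} $\Pi^X$ is obtained from $\Pi$ by replacing each maximal subformula of the form $\neg A$ by $\bot$ if $X\models A$, and by $\top$ otherwise. The set $X$ is an {\em answer set} of $\Pi$ if it is a minimal model of $\Pi^X$. Two programs are {\em strongly equivalent} if they have the same answer sets after the addition of any third program.
\end{definition}

Note that $X\models\Pi^X$ iff $X\models\Pi$. A program without negations is its own reduct. So two such programs with the same classical models are strongly equivalent.

We divide the atoms into two infinite classes, {\em visible} and {\em auxiliary}. Let $E$ be a finite set of visible atoms, and let $f$ be a monotone function from the subsets of $E$ to $\{0,1\}$. For a further visible atom $q$ put
$$\Pi_f=\{\textstyle\bigwedge I\imp q\mid I\subseteq E,\ f(I)=1\}.$$
This definite program spells out the rule with head $q$ and the aggregate $f$ as its body.

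\begin{definition}
A {\em Horn program for} $f$ is a definite program with at most two atoms in each body, with auxiliary heads and with its visible atoms in $E$, that derives a designated auxiliary atom $g$ from $I\subseteq E$ iff $f(I)=1$. The least number of rules in such a program is $h(f)$.
\end{definition}

A monotone circuit with $s$ binary gates gives $h(f)\leq 2s+1$. Conversely, a program with $h$ rules reaches its least model in $h$ rounds, so $f$ has a monotone circuit with $O(h(f)^2)$ gates. By renaming auxiliary atoms apart, one sees that a conjunction or disjunction of $f_1,\ldots,f_k$ has a Horn program with at most $\sum_i(h(f_i)+1)$ rules.

A sequence of functions $f_n$, on polynomially many atoms, is in NP/poly if there are formulas $\varphi_n$ in conjunctive normal form, of polynomial size and with additional variables, such that $f_n(I)=1$ iff $I$ can be extended to a model of $\varphi_n$ by a valuation of the additional variables. It is in coNP/poly if the sequence $1-f_n$ is in NP/poly.

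\begin{fact}[Valiant~\cite{val}]\label{thr}
The statement that at least $k$ of $p_1,\ldots,p_m$ are true is expressed by a formula $\Th_k(p_1,\ldots,p_m)$ in $\wedge,\vee,\top,\bot$ of size polynomial in $m$.
\end{fact}

In particular, our nondisjunctive programs include cardinality constraints in bodies at polynomial cost.

\section{Answer sets and auxiliary atoms}

A {\em context} is a program without auxiliary atoms. We write $\#(\Pi,T)$ for the number of answer sets of $\Pi$ whose set of visible atoms is $T$.

\begin{definition}
Let $\Pi$ and $\Pi'$ be programs over the same set of visible atoms. Then $\Pi'$ is
\begin{enumerate}
\item a {\em strong replacement} of $\Pi$ if, for all contexts $C$ and all $T$, $\#(\Pi\cup C,T)>0$ iff $\#(\Pi'\cup C,T)>0$;
\item a {\em weak replacement} of $\Pi$ if this holds for all nondisjunctive contexts;
\item a {\em counting replacement} of $\Pi$ if $\#(\Pi\cup C,T)=\#(\Pi'\cup C,T)$ for all unary contexts $C$ and all $T$.
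\end{enumerate}
\end{definition}

The first notion is the strong faithfulness of~\cite{psstw}, or projective strong equivalence~\cite{etw,forks}. The third is implied by the visible strong equivalence of~\cite{bjn}. In the absence of auxiliary atoms all three coincide with strong equivalence~\cite{lpv}, and hence with equivalence in {\bf KC}~\cite{jh}.

In what follows $V$ is a finite set of visible atoms that contains those of all programs and contexts under discussion. The next definition and lemma are a version of the certificates of Eiter, Tompits and Woltran~\cite{etw}.

\begin{definition}
An {\em extension} of $T\subseteq V$ for $\Pi$ is a model $X$ of $\Pi$ with $X\cap V=T$, such that no $Y\subsetneq X$ with $Y\cap V=T$ is a model of $\Pi^X$. Its {\em trace} is
$$\tr(X)=\{Y\cap V\mid Y\subseteq X,\ Y\models\Pi^X\}.$$
\end{definition}

\begin{lemma}\label{trace}
Let $C$ be a context and $T=X\cap V$. Then $X$ is an answer set of $\Pi\cup C$ iff $X$ is an extension of $T$ for $\Pi$, $T\models C$, and no $H\in\tr(X)$ other than $T$ satisfies $C^T$.
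\end{lemma}

\begin{proof}
We have $(\Pi\cup C)^X=\Pi^X\cup C^T$, and $Y\models C^T$ iff $Y\cap V\models C^T$. Now distinguish the proper subsets $Y$ of $X$ according to whether $Y\cap V=T$.
\end{proof}

For the lower bounds we take $V=E\cup\{q\}$ and look only at extensions of $V$ itself. Such an extension $X$ determines a monotone function $f_X$ on the subsets of $E$:
$$f_X(I)=0\quad\Leftrightarrow\quad\mbox{there is an $H\in\tr(X)$ with $I\subseteq H\subseteq E$.}$$

\begin{definition}
A program {\em defines} $f$ if $V$ has exactly one extension $X$ for it, and $f_X=f$.
\end{definition}

Clearly $\Pi_f$ defines $f$. A replacement may have exponentially many extensions of $V$, one for each guess that it can make. The following lemma shows when one of them suffices.

\begin{lemma}\label{one}
Let $\Pi$ define $f$, and let $X$ range over the extensions of $V$ for $\Pi'$.
\begin{enumerate}
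\item If $\Pi'$ is a replacement of $\Pi$ of any of the three kinds, then $f=\bigvee_X f_X$.
\item If $\Pi'$ is a strong or a counting replacement of $\Pi$, then $f=f_X$ for some $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subseteq E$ consider the unary context $C_I=I\cup\{q\imp e\mid e\in E\}$. Its models other than $V$ are the sets $H$ with $I\subseteq H\subseteq E$. By lemma~\ref{trace}, $X$ is an answer set of $\Pi'\cup C_I$ iff $f_X(I)=1$. In the same way $\#(\Pi\cup C_I,V)=f(I)$. This proves the first part.

In the context consisting of all the facts in $V$, the answer sets are precisely the extensions of $V$. So a counting replacement has just one extension of $V$, and the first part gives $f=f_X$.

Now let $\Pi'$ be a strong replacement. The rule $\bigwedge H\imp\bigvee(V\setminus H)$ is false in $H$ and true in every other subset of $V$. Hence there is a context $D$ without negations whose models are exactly $V$ and the sets $H\subseteq E$ with $f(H)=1$. Since $\Pi$ defines $f$, the trace of its extension contains no such $H$. Therefore $\#(\Pi\cup D,V)=1$, and so $\#(\Pi'\cup D,V)>0$. By lemma~\ref{trace} there is an extension $X$ for $\Pi'$ such that $f(H)=0$ for every $H\subseteq E$ in $\tr(X)$. If $f_X(I)=0$, then $I$ is contained in such an $H$, and $f(I)=0$ by monotonicity. Thus $f\leq f_X$. The first part gives $f_X\leq f$.
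\end{proof}

\begin{lemma}\label{horn}
If $X$ is an extension of $V$ for $\Pi'$, then $h(f_X)=O(2^{d(\Pi')}|\Pi'|)$.
\end{lemma}

\begin{proof}
Choose one side of each disjunction in the heads of $\Pi'^X$. This gives at most $2^{d(\Pi')}$ programs $\Sigma$, whose heads are conjunctions of atoms and constants. A set satisfies $\Pi'^X$ iff it satisfies one of them. So $f_X$ is the conjunction of the functions $f_\Sigma$, where $f_\Sigma(I)=0$ iff $\Sigma$ has a model $Y$ with $I\subseteq Y\subseteq X\setminus\{q\}$.

In $\Sigma$ replace each atom $a$ by a new auxiliary atom $a'$, and each $\bot$ in a head by $g$. Add $e\imp e'$ for the atoms $e$ of $\Sigma$ in $E$. Add $a'\imp g$ for the atoms $a$ of $\Sigma$ outside $X\setminus\{q\}$. A model $Y$ as above yields a model of the new program that contains $I$ and not $g$. Conversely, if $g$ is not derivable from $I$, then $I$ together with the atoms $a$ for which $a'$ is derivable is such a $Y$. So $g$ is derivable iff $f_\Sigma(I)=1$. Finally introduce an atom for each subformula of a body, and split the heads into their conjuncts. The result is a Horn program for $f_\Sigma$ with $O(|\Pi'|)$ rules.
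\end{proof}

\begin{coroll}\label{transfer}
Let $\Pi$ define $f$. If $\Pi'$ is a strong or a counting replacement of $\Pi$, then $h(f)=O(2^{d(\Pi')}|\Pi'|)$. If $\Pi'$ is a weak replacement and $\Pi'\cup V$ has $\mu$ answer sets, then $h(f)=O(\mu\,2^{d(\Pi')}|\Pi'|)$.
\end{coroll}

\begin{proof}
Combine lemmas~\ref{one} and~\ref{horn}, noting that $\mu$ is the number of extensions of $V$.
\end{proof}

We turn to upper bounds. Let $\Delta$ be a program whose bodies are conjunctions of atoms, whose heads are nonempty disjunctions of auxiliary atoms, and whose visible atoms lie in $E$. Its {\em saturation}, with respect to an auxiliary atom $g$, is
$$\Sat(\Delta)=\Delta\cup\{g\imp u\mid u\mbox{ an auxiliary atom of }\Delta\}\cup\{g\imp q\}.$$

\begin{lemma}\label{sat}
Let $f(I)=1$ iff every model of $\Delta$ that contains $I$ contains $g$.
\begin{enumerate}
\item $\Sat(\Delta)$ is a strong replacement of $\Pi_f$. If $f(E)=1$, it defines $f$.
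\item If $\Delta$ is definite, $\Delta\cup\{g\imp q\}$ is both a strong and a counting replacement of $\Pi_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi'$ be either of the two programs, and let $V\supseteq E\cup\{q\}$ be arbitrary. The visible part of a model of $\Pi'$ is a model of $\Pi_f$. Conversely, let $T\models\Pi_f$. If $q\in T$, we obtain a model of $\Pi'$ by adding all its auxiliary atoms to $T$. If $q\notin T$, then $\Delta$ has a model that contains $T\cap E$ and not $g$. Adding the auxiliary atoms of that model to $T$ gives a model of $\Pi'$, because the atoms of $E$ occur only in bodies. As $\Pi'$ has no negations, it follows that $T$ has an extension iff $T\models\Pi_f$.

We claim that each extension $X$ of $T$ has the trace $\{H\subseteq T\mid H\models\Pi_f\}$. We have to find, for such an $H$, a model of $\Pi'$ inside $X$ with visible part $H$. In case~1, if $g\in X$, then $X$ contains all auxiliary atoms of $\Pi'$, and the model constructed above will do. If $g\notin X$, then $H\cup(X\setminus V)$ will do. In case~2 the only extension of $T$ consists of $T$ and the auxiliary atoms derivable from it, and it contains the extension of $H$.

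For $\Pi_f$ the only extension of a model $T$ is $T$ itself, with the same trace. The claims about replacements now follow from lemma~\ref{trace}. Finally let $V=E\cup\{q\}$ and $f(E)=1$. Then every model of $\Sat(\Delta)$ that contains $V$ contains all its auxiliary atoms. So the extension of $V$ is unique, and $\Sat(\Delta)$ defines $f$.
\end{proof}

\begin{theorem}\label{three}
Let $f_n$ be a sequence of monotone functions on polynomially many atoms.
\begin{enumerate}
\item The programs $\Pi_{f_n}$ have nondisjunctive strong replacements of polynomial size iff the $f_n$ have monotone circuits of polynomial size. The same holds for counting replacements.
\item They have nondisjunctive weak replacements of polynomial size iff the sequence is in $\mathrm{NP/poly}\cap\mathrm{coNP/poly}$.
\item They have strong replacements of polynomial size, with disjunction allowed, iff the sequence is in $\mathrm{coNP/poly}$.
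\end{enumerate}
\end{theorem}

\begin{proof}
We omit the index $n$. The first part follows from corollary~\ref{transfer} and lemma~\ref{sat}.

For the second part, let $\Pi'$ be a nondisjunctive weak replacement. Then $\Pi'\cup I$ has an answer set with $q$ iff $f(I)=1$, and one without $q$ iff $f(I)=0$. An answer set of a nondisjunctive program can be verified in polynomial time, which proves one direction.

For the other direction take auxiliary copies $e'$ of the atoms $e\in E$. Let $\varphi$ be a formula witnessing $f\in\mathrm{NP/poly}$, written in these copies. Let $\psi$ be one witnessing $1-f\in\mathrm{NP/poly}$, written in the atoms of $E$. The additional variables of $\varphi$ and $\psi$ are distinct auxiliary atoms. Let $\Pi'$ consist of the rules $\neg\neg z\imp z$ for all these auxiliary atoms $z$, including the copies, together with
$$\neg\neg\varphi\wedge\bigwedge_{e\in E}(e\vee\neg e')\imp q
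\qquad\mbox{and}\qquad\neg q\wedge\neg\psi\imp\bot.$$
In $\Pi'^X$ the auxiliary atoms of $X$ become facts. If $X\models\varphi$, the first displayed rule reduces to the rule $\bigwedge\{e\mid e'\in X\}\imp q$ of $\Pi_f$. Otherwise it becomes trivial. Call the resulting set of at most one rule $R_X$. Every rule of $\Pi_f$ arises in this way. Independently of this, the second displayed rule can be satisfied over the visible part $T$ iff $T\models\Pi_f$. Hence $\#(\Pi'\cup C,T)>0$ iff $T\models\Pi_f$ and $T$ is an answer set of some $C\cup R_X$. Such a $T$ is an answer set of $C\cup\Pi_f$, since $R_X\subseteq\Pi_f$.

Conversely let $T$ be an answer set of $C\cup\Pi_f$, where $C$ is nondisjunctive, and let $T_0\subseteq T$ be the least model of $C^T$. If $T_0=T$, any $R_X$ will do. Otherwise $T_0\not\models\Pi_f$, so $f(I)=1$ for $I=T_0\cap E$. Every model of $C^T\cup\{\bigwedge I\imp q\}$ contains $T_0$, hence contains $q$, and hence satisfies $\Pi_f$. So $T$ is an answer set of $C\cup\{\bigwedge I\imp q\}$. Thus $\Pi'$ is a weak replacement.

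For the third part, a strong replacement $\Pi'$ has an extension $X$ with $f=f_X$, by lemma~\ref{one}. Then $f(I)=0$ iff there is a model $Y$ of $\Pi'^X$ with $I\subseteq Y\subseteq X\setminus\{q\}$. So the sequence is in coNP/poly. Conversely, take $\psi$ as above, but written in the copies $e'$. For each copy and each additional variable $z$, let $\Delta$ contain $\top\imp z\vee\bar z$, where the new atom $\bar z$ stands for the negation of $z$. Add $e\wedge\overline{e'}\imp g$ for each $e\in E$. For each clause of $\psi$ add the rule that derives $g$ from the complements of its literals. Then $\Delta$ has a model containing $I$ and not $g$ iff $f(I')=0$ for some $I'\supseteq I$, that is, iff $f(I)=0$. Now apply lemma~\ref{sat}.
\end{proof}

\section{Horn programs and matchings}

Fix a prime $p$ and disjoint sets $L$, $R$ of $n$ vertices each. An {\em edge} is a pair in $L\times R$, and a {\em matching} is a set of edges without common ends. For a labelling $c:L\cup R\to\mathbb{Z}_p$ let $G_c$ be the set of edges whose ends have the same label. We call $c$ {\em unbalanced} if $\sum_{u\in L}c(u)\neq\sum_{v\in R}c(v)$. Probabilities involving $c$ refer to the uniform distribution on all labellings.

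We will show that no small Horn program separates the perfect matchings from the graphs $G_c$ with $c$ unbalanced. For $p=2$ this is the lower bound of~\cite{cgrss}, and exponential bounds for general systems of linear equations appear in~\cite{gkrs}. Like~\cite{cgrss} we follow the approximation method of Razborov~\cite{raz}. The passage to a spread family in the next proof is familiar from~\cite{alwz}. In place of a sunflower lemma we then use a computation of moments.

\begin{lemma}\label{spread}
Let $1\leq j\leq\ell$, let $m\geq2$ be even, and put $r=2^{24}p(m\ell)^2$. Let $\mathcal G$ be a family of more than $r^j$ matchings with $j$ edges each. Then some member of $\mathcal G$ has a proper subset $K$ such that
$$\Pr[\,K\subseteq G_c\mbox{ and $G_c$ includes no member of }\mathcal G\,]\leq5\cdot2^{-m}.$$
\end{lemma}

\begin{proof}
Choose a maximal set of edges $K$ that is included in more than $r^{j-|K|}$ members of $\mathcal G$. The empty set has this property, and necessarily $|K|<j$. Pick one of the members that include $K$ uniformly at random, and let $N$ be that member with $K$ removed. By maximality,
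\begin{equation}\label{sp}
\Pr[S\subseteq N]\leq r^{-|S|}\quad\mbox{for every set of edges }S.
\end{equation}
Let $Z_N(c)$ be $p^{|N|}$ if $N\subseteq G_c$, and $0$ otherwise. Put $W(c)=\Ex_N Z_N(c)$. The event in the lemma implies $W=0$. So its probability is at most
$$\Ex_c(W-1)^m=\Ex_{N_1,\ldots,N_m}\,P(N_1,\ldots,N_m),\qquad
P=\Ex_c\prod_{i=1}^m(Z_{N_i}-1),$$
where the $N_i$ are independent copies of $N$.

Fix $N_1,\ldots,N_m$. For an ordering $\sigma$ of the indices, let $D_\sigma$ count the pairs $(i,e)$ such that $e\in N_i$ and both ends of $e$ are covered by matchings that precede $N_i$. Each edge not so counted has an end that occurs in no earlier edge. These edges therefore form a forest, and they lie in $G_c$ independently, each with probability $1/p$. It follows that every product of some of the $Z_{N_i}$ has expectation at most $p^{D_\sigma}$. Hence
\begin{equation}\label{crude}
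|P|\leq2^mp^{D_\sigma}\quad\mbox{for every }\sigma.
\end{equation}

Suppose that, for some $i$, each edge of $N_i$ has an end covered by none of the other matchings. Choose one such end for each edge, and condition on all remaining labels. Then $Z_{N_i}$ has mean $1$ while the other factors are constant, so $P=0$.

If $P\neq0$, each $N_i$ thus has an edge whose ends are covered by one or two other matchings. In a random ordering, $N_i$ comes after these with probability at least $1/3$. The number of indices for which this happens is at most $m$ and has mean at least $m/3$. So it is at least $m/6$ with probability at least $1/5$, and then $D_\sigma\geq m/6$. With $\lambda=2^{24}$ we obtain from (\ref{crude}), whether or not $P=0$,
$$|P|\leq5\cdot2^m\lambda^{-m/6}\,\Ex_\sigma(p\lambda)^{D_\sigma}.$$

Now fix $\sigma$ and draw the matchings in that order. Given the earlier ones, the set $Q$ of edges with both ends covered has at most $(m\ell)^2$ elements. By (\ref{sp}),
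$$\Ex_N(p\lambda)^{|N\cap Q|}\leq\sum_{S\subseteq Q}(p\lambda)^{|S|}\Pr[S\subseteq N]
\leq(1+p\lambda/r)^{|Q|}\leq3.$$
So $(p\lambda)^{D_\sigma}$ has expectation at most $3^m$. Hence $\Ex|P|\leq5\,(6/16)^m\leq5\cdot2^{-m}$.
\end{proof}

\begin{lemma}\label{lower}
Let $f$ be a monotone function on sets of edges, such that $f(M)=1$ for every perfect matching $M$ and $f(G_c)=0$ for every unbalanced $c$. If $n$ is sufficiently large in terms of $p$, then $h(f)\geq3^{n^{1/5}}$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil6n^{1/5}\rceil$ and $m=2\lceil2\ell\log_2n\rceil$. The number $r$ of lemma~\ref{spread} is then $O(n^{4/5}\log^2n)$, so we may assume $r\leq n/4$ and $6<\ell\leq n/2$. Call a matching {\em small} if it has at most $\ell$ edges. If the lemma fails, there is a Horn program for $f$ with $s\leq4^{n^{1/5}}\leq2^{\ell/3}$ atoms, counting $g$.

To each of these atoms $a$ we attach a family $\mathcal F_a$ of small matchings. Initially $\mathcal F_a=\{\{a\}\}$ if $a$ is an edge, and $\mathcal F_a=\emptyset$ otherwise. We apply the following steps as long as they add something new.
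\begin{itemize}
\item[(i)] If $a_1\wedge\ldots\wedge a_k\imp b$ is a rule (so $0\leq k\leq2$), $K_i\in\mathcal F_{a_i}$, and $\bigcup_iK_i$ is a small matching, add this union to $\mathcal F_b$.
\item[(ii)] If $K$ is a small matching, and the event that $G_c$ includes $K$ but no present member of $\mathcal F_a$ has probability at most $5\cdot2^{-m}$, add $K$ to $\mathcal F_a$.
\end{itemize}
Call $c$ {\em bad} if it belongs to the event of one of the steps (ii) that were taken. There are at most $(n^2+1)^\ell$ small matchings. So the probability that $c$ is bad is at most
$$s\,(n^2+1)^\ell\cdot5n^{-4\ell}<p^{-\ell}/2$$
for large $n$. If $c$ is not bad, induction on the steps shows that $a$ is derivable from $G_c$ whenever $G_c$ includes a member of $\mathcal F_a$.

A small matching $K$ leaves some vertex uncovered. So the probability that $K\subseteq G_c$ and $c$ is unbalanced is $p^{-|K|}(1-1/p)\geq p^{-\ell}/2$, and some such $c$ is not bad. As $g$ is not derivable from this $G_c$, we have $K\notin\mathcal F_g$. Thus $\mathcal F_g$ is empty.

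At the end each $\mathcal F_a$ has at most $r^j$ inclusion-minimal members with $j\geq1$ edges. Otherwise lemma~\ref{spread} would allow a further step (ii), adding a proper subset of a minimal member. A random perfect matching includes a given matching of $j\leq\ell$ edges with probability $(n-j)!/n!\leq(2/n)^j$. So the probability that it includes a minimal member with more than $\ell/2$ edges, of any of the families, is at most
$$s\sum_{j>\ell/2}(2r/n)^j\leq2^{\ell/3}\,2^{1-\ell/2}<1.$$

Take a perfect matching $M$ for which this does not happen. Let $Y$ be the set of atoms $a$ such that $M$ includes a member of $\mathcal F_a$. If the body of a rule lies in $Y$, choose for each of its atoms a minimal member included in $M$. Their union is a small matching, so by (i) the head lies in $Y$. Thus $Y$ is closed under the rules. It contains the edges of $M$ that occur in the program, and it does not contain $g$. This contradicts $f(M)=1$.
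\end{proof}

\section{Eliminating disjunction}

We can now prove the main result. The programs in it belong to the smallest language studied in~\cite{jh}, that of implications between formulas in $\wedge,\vee,\bot,\top$.

\begin{theorem}\label{main}
There are programs $\Pi_n$ of size polynomial in $n$, without negations and without auxiliary atoms, with the following properties.
\begin{enumerate}
\item $\Pi_n$ is strongly equivalent to a definite program.
\item For large $n$, every nondisjunctive strong or counting replacement $\Pi'$ of $\Pi_n$ has size at least $2^{n^{1/5}}$. More generally, every strong or counting replacement satisfies $2^{d(\Pi')}|\Pi'|\geq2^{n^{1/5}}$.
\item The $\Pi_n$ have nondisjunctive weak replacements of polynomial size. But for large $n$, each nondisjunctive weak replacement $\Pi'$ has at least $2^{n^{1/5}}/|\Pi'|$ answer sets in a context of facts in which $\Pi_n$ has one.
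\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ contain an atom $e_{uv}=e_{vu}$ for each pair of distinct vertices of $L\cup R$, so that subsets of $E$ are graphs on $2n$ vertices. Let $f(I)=1$ iff all connected components of $I$ have an even number of vertices. This function is monotone and computable in polynomial time.

Let $\Theta$ consist of the rules $e_{uv}\wedge e_{vw}\imp e_{uw}$ for distinct $u,v,w$. For $1\leq j<2n$ let $D_{u,j}$ be $\Th_j(e_{uv}:v\neq u)$, which says that $u$ has degree at least $j$. The program $\Pi_n$ consists of $\Theta$ and the rules
$$\Th_{k+2n}(D_{u,j}:j\mbox{ odd})\ \imp\ \Th_{k+1}(D_{u,j}:j\mbox{ even})\vee q
\qquad(0\leq k\leq2n^2),$$
where $u$ ranges over all vertices in both lists. By fact~\ref{thr} it has polynomial size.

In a given graph let $\alpha$ and $\beta$ be the numbers of true $D_{u,j}$ with $j$ odd and with $j$ even. Then $\beta\leq2n^2$, and $\alpha-\beta$ is the number of vertices of odd degree. The $k$th rule fails iff $q$ is false and $\beta\leq k\leq\alpha-2n$. So the displayed rules together say that $q$ holds if all degrees are odd. In a model of $\Theta$ the components are cliques, and all degrees are odd iff all components are even. Hence $\Pi_n$ has the same models as the definite program $\Theta\cup\Pi_f$, which proves the first part.

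Closing a graph under $\Theta$ does not change its components. So $I$ is contained in a model of $\Pi_n$ without $q$ iff $f(I)=0$, and $\Pi_n$ defines $f$. A perfect matching has even components. If $p=2$ and $c$ is unbalanced, an odd number of vertices has label $1$, and these vertices form a union of components of $G_c$. So $f(G_c)=0$. Restricting $f$ to the edges in $L\times R$ does not increase $h$, and lemma~\ref{lower} gives $h(f)\geq3^{n^{1/5}}$. Both lower bounds now follow from corollary~\ref{transfer}.

By theorem~\ref{three}, $\Pi_f$ has a nondisjunctive weak replacement of polynomial size. Adding $\Theta$ to it gives one for $\Pi_n$.
\end{proof}

The nested formulas in $\Pi_n$ can be traded for auxiliary atoms: take $\Theta$ together with the replacement of $\Pi_f$ from the third part of theorem~\ref{three}. Without negations one of the two devices is needed. For suppose that a program consists of rules $\bigwedge I\imp\bigvee J$, with $I$ and $J$ sets of visible atoms, and that its models are closed under intersection. Then each head can be replaced by an atom of $J$ in the least model containing $I$, or by $\bot$ if there is no such model. This leaves the models unchanged.

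The function $f$ of the proof also gives a result in which disjunction plays no part.

\begin{coroll}
There is a monotone aggregate, computable in polynomial time, for which every nondisjunctive counting replacement of $\Pi_f$ has exponential size.
\end{coroll}

So no polynomial translation can compile such aggregates into normal rules one at a time, leaving the rest of the program untouched, and preserve the number of answer sets.

We next consider programs with variables. Let $\tau$ be a finite set of visible predicates of positive arity. An {\em instance} is a finite set of ground atoms. A {\em monadic program} $\Delta$ is a finite set of rules without constants, function symbols or equality, of the following form. Each body is a conjunction of atoms and contains all variables of the rule. Each head is a nonempty disjunction of atoms with auxiliary predicates. The auxiliary predicates have arity at most one, and among them is a nullary $g$ that occurs in no body. This is the language of monadic disjunctive Datalog. An example is
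$$\mathit{node}(x)\imp c_1(x)\vee c_2(x)\vee c_3(x),\qquad
\mathit{edge}(x,y)\wedge c_i(x)\wedge c_i(y)\imp g\quad(i=1,2,3).$$
The {\em query} of $\Delta$ is given by $Q(I)=1$ iff every model of $\Delta$ containing the $\tau$-instance $I$ contains $g$. In the example it is non-3-colourability. A query is {\em in Datalog} if it is obtained in the same way from a definite program, with auxiliary predicates of any arity. We write $\Delta_N$ for the set of ground instances of the rules of $\Delta$ over $\{1,\ldots,N\}$.

We say that an instance {\em maps to} a structure if it has a homomorphism into it. A {\em cycle} of length $j\geq1$ in an instance is a cyclic sequence of $j$ distinct atoms, each with an entry position and a different exit position, such that the element at each exit equals the element at the next entry. The {\em girth} is the least length of a cycle, and is infinite if there is none. We need two results from the theory of constraint satisfaction.

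\begin{fact}[Feder and Vardi~\cite{fv}; in this form in~\cite{fkl}]\label{fvfact}
Let $Q$ be the query of a monadic program. There are a number $k$, a finite signature $\tau'$, a conjunction $\gamma_P(\vec x)$ of $\tau$-atoms for each predicate $P(\vec x)$ of $\tau'$, and a finite set $\mathcal B$ of finite $\tau'$-structures, with the following properties.
\begin{enumerate}
\item For a $\tau$-instance $I$, $Q(I)=1$ iff $\{P(\vec a)\mid I\models\gamma_P(\vec a)\}$ maps to no member of $\mathcal B$.
\item For a $\tau'$-instance $J$, let $J^\downarrow$ be the set of conjuncts of the $\gamma_P(\vec a)$ with $P(\vec a)\in J$. If $J$ has girth greater than $k$, then $Q(J^\downarrow)=1$ iff $J$ maps to no member of $\mathcal B$.
\end{enumerate}
\end{fact}

A {\em pp-power} of a structure $B$ is a structure with universe $B^t$, for some $t$, whose relations are defined in $B$ by existentially quantified conjunctions of atoms and equalities. Let $\mathrm{Lin}_p$ be $\mathbb{Z}_p$ with the relations $ax+by+cz=d$, where $(a,b,c)\neq(0,0,0)$.

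\begin{fact}[Barto and Kozik~\cite{bk}; for this form see~\cite{bop,bkw}]\label{bkfact}
Let $B$ be a finite structure in a finite relational signature. Either the query `does not map to $B$' is in Datalog, or for some prime $p$ there are homomorphisms in both directions between $\mathrm{Lin}_p$ and a pp-power of $B$.
\end{fact}

We also use the random construction of instances of large girth from~\cite{fv}. We repeat the proof, since we need one construction that serves all subinstances at once.

\begin{lemma}\label{girth}
Fix $\tau'$ and $k,b\geq1$. For each $\tau'$-instance $J^*$ there are an instance $\hat J$, of size polynomial in $|J^*|$ and of girth greater than $k$, and a homomorphism $\pi:\hat J\to J^*$ with the following property. For every $J\subseteq J^*$ and every structure $B$ with at most $b$ elements, $J$ maps to $B$ iff the set $\pi^{-1}J$ of atoms of $\hat J$ over $J$ does.
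\end{lemma}

\begin{proof}
Replace each element $v$ of $J^*$ by a set $F_v$ of $M$ copies, and let $\pi$ send these to $v$. Here $M$ is a sufficiently large constant times $|J^*|^{2k}$. An atom of arity $t$ has $M^t$ lifts. Keep all of them if $t=1$. Otherwise keep each independently with probability $M^{1-t+\delta}$, where $\delta=1/(2k)$.

A cycle of $j$ atoms with arities $t_i$ has at most $\sum_it_i-j$ elements. So the expected number of cycles of length at most $k$ is $O(|J^*|^kM^{1/2})$. With probability greater than $1/2$ there are at most $M$ of them.

Consider an atom $P(v_1,\ldots,v_t)$ of $J^*$ with $t\geq2$, and sets $S_i\subseteq F_{v_i}$ of size at least $M/b$. The expected number of its lifts kept in $S_1\times\cdots\times S_t$ is at least $b^{-t}M^{1+\delta}$. By Chernoff's bound there are more than $M$ of them, except with probability $\exp(-\Omega(M^{1+\delta}))$. There are only $|J^*|2^{O(M)}$ choices of the atom and the sets. So some outcome has more than $M$ lifts for every choice, and at most $M$ short cycles. Delete one atom from each short cycle to obtain $\hat J$. For every choice a lift survives.

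If $J$ maps to $B$, so does $\pi^{-1}J$. Conversely, extend a homomorphism from $\pi^{-1}J$ to $B$ arbitrarily to all copies, and send $v$ to a value that is most frequent on $F_v$. Each atom of $J$ has a lift in $\hat J$ whose arguments take just these values. So this is a homomorphism from $J$ to $B$.
\end{proof}

\begin{theorem}\label{dich}
Let $\Delta$ be a monadic program with query $Q$.
\begin{enumerate}
\item If $Q$ is in Datalog, the programs $\Sat(\Delta_N)$ have definite strong replacements of polynomial size, namely the ground instances of one program with variables.
\item Otherwise there is an $\varepsilon>0$ such that, for large $N$, every nondisjunctive strong or counting replacement of $\Sat(\Delta_N)$ has size at least $2^{N^\varepsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_N$ be the restriction of $Q$ to instances over $\{1,\ldots,N\}$. If $\Delta'$ is a Datalog program for $Q$, then by lemma~\ref{sat} both $\Sat(\Delta_N)$ and $\Delta'_N\cup\{g\imp q\}$ are strong replacements of $\Pi_{f_N}$, and hence of each other.

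Suppose that $Q$ is not in Datalog. Then it is not constantly $0$, so $\Sat(\Delta_N)$ defines $f_N$ for large $N$, by lemma~\ref{sat}. By corollary~\ref{transfer} it suffices to prove an exponential lower bound on $h(f_N)$.

Take $k$, $\tau'$ and $\mathcal B$ from fact~\ref{fvfact}. We regard each member of $\mathcal B$ also as the instance of its true atoms. After deleting redundant members, we may assume that none maps to another. If `does not map to $B$' were in Datalog for each $B\in\mathcal B$, the first part of fact~\ref{fvfact} would put $Q$ in Datalog. So for some $B\in\mathcal B$ the second alternative of fact~\ref{bkfact} holds, with a prime $p$.

For $I\subseteq L\times R$ let $S(I)$ be the system of equations
$$x_u=x_v\quad((u,v)\in I),\qquad\sum_{u\in L}x_u-\sum_{v\in R}x_v=1$$
over $\mathbb{Z}_p$. Using variables for partial sums, write the last equation as $O(n)$ equations in three variables. Let $f(I)=1$ iff $S(I)$ has no solution. For a perfect matching there is no solution. For $G_c$ with $c$ unbalanced, a scalar multiple of $c$ is a solution. So $h(f)\geq3^{n^{1/5}}$ for large $n$, by lemma~\ref{lower}.

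The system $S(I)$ is solvable in $\mathrm{Lin}_p$ iff it is solvable in the pp-power of $B$. Replace each variable by a tuple of variables, and each equation by its definition, with fresh variables for the quantifiers. This gives a set $\Gamma(I)$ of $\tau'$-atoms and equalities that is satisfiable in $B$ iff $f(I)=0$. It is the union of a fixed part and one part for each edge in $I$. Its variables lie in a fixed set $U$ of size $O(n^2)$.

Let $J_0(I)$ be the closure of the $\tau'$-atoms of $\Gamma(I)$ under replacing an argument by a variable with which $\Gamma(I)$ equates it. A solution of $\Gamma(I)$ is a homomorphism from $J_0(I)$ to $B$. Conversely, such a homomorphism gives a solution: choose a representative in each class of equated variables, and give the whole class its value. Let $J(I)$ be the disjoint union of $J_0(I)$ and the instance $B$. Since $B$ maps to no other member of $\mathcal B$, the instance $J(I)$ maps to a member of $\mathcal B$ iff $f(I)=0$.

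All the $J(I)$ are subsets of one instance $J^*$ of polynomial size, consisting of the copy of $B$ and all $\tau'$-atoms over $U$. Apply lemma~\ref{girth} to it, with $b$ the largest size of a member of $\mathcal B$. The resulting $\hat J$ has at most $n^a$ elements, for a constant $a$. By that lemma and the second part of fact~\ref{fvfact},
$$f(I)=Q\bigl((\pi^{-1}J(I))^\downarrow\bigr).$$
Each of the passages from $I$ to $\Gamma(I)$, to $J(I)$, to $\pi^{-1}J(I)$ and to $(\pi^{-1}J(I))^\downarrow$ is carried out by polynomially many definite ground rules, with at most two atoms in each body. Hence $h(f)\leq h(f_N)+n^{O(1)}$ whenever $N\geq n^a$. Taking $n=\lfloor N^{1/a}\rfloor$ proves the theorem with $\varepsilon=1/(6a)$.
\end{proof}

\begin{coroll}
Every nondisjunctive strong or counting replacement of the saturation program for non-3-colourability has exponential size. Nondisjunctive weak replacements of polynomial size exist for it iff $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
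\end{coroll}

\begin{proof}
Non-3-colourability is not in Datalog~\cite{fv}, so theorem~\ref{dich} gives the first statement. It is coNP-complete, so the second follows from lemma~\ref{sat} and theorem~\ref{three}.
\end{proof}

Observe that the two statements of this corollary concern notions that coincide when there are no auxiliary atoms. In that case unary contexts already detect every failure of equivalence in {\bf KC}. With auxiliary atoms, a replacement can pass these tests by making a different guess in each context, and its size is then tied to an open problem of complexity theory. Counting the answer sets, or admitting one disjunctive context, takes this freedom away.

\end{document}
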